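# A short proof that $T_g:\mathcal D^p_{p-1}\to H^p$ is bounded exactly when $g\in\mathrm{BMOA}$, for $0<p\le2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peláez, Pérez-González and Rättyä proved that, for $0<p\le 2$, the integration operator $T_g$ is bounded from the Dirichlet-type space $\mathcal D^p_{p-1}$ to $H^p$ if and only if it is bounded on $H^p$, if and only if $g\in\mathrm{BMOA}$. We derive the whole theorem from Green's formula and Carleson's embedding theorem. Necessity and sufficiency each reduce to one pointwise inequality. The proof uses no area function, no duality, no dilation of the symbol and no earlier result about $T_g$.

## 1. Introduction

Let $dA=dx\,dy/\pi$ on the unit disc $\mathbb D$. For an analytic map $F:\mathbb D\to\mathbb C^n$ with Euclidean norm $|F|$, put
$$\|F\|_p^p=\lim_{r\to1^-}\frac1{2\pi}\int_0^{2\pi}|F(re^{it})|^p\,dt .$$
For $n=1$ this defines the Hardy space $H^p$. The space $\mathcal D^p_{p-1}$ consists of the analytic functions with
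$$\|f\|_{\mathcal D}^p=|f(0)|^p+\int_{\mathbb D}|f'(z)|^p(1-|z|^2)^{p-1}\,dA(z)<\infty .$$
For analytic $g$, let
$$T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta .$$
Constants implied by $\lesssim$ and $\asymp$ depend only on $p$.

For an arc $I$ of the unit circle, of normalized length $|I|\le1$, let $S(I)=\{re^{it}:e^{it}\in I,\ 1-|I|\le r<1\}$. The *Carleson norm* of a positive measure $\nu$ on $\mathbb D$ is
$$\|\nu\|_C=\sup_I\frac{\nu(S(I))}{|I|}.$$
Put
$$d\lambda=\log\frac1{|z|^2}\,dA,\qquad d\mu_g=|g'|^2\,d\lambda .$$
We use the standard description of BMOA as the set of analytic $g$ with $\|\mu_g\|_C<\infty$.

In [PPR] the same description is used with $1-|z|^2$ in place of $\log(1/|z|^2)$. This changes the Carleson norm by a factor of at most $4$. Indeed, if $|I|\le\frac12$, the two weights are within a factor $4$ on $S(I)$. For longer arcs one compares the total masses, which for $g=\sum a_nz^n$ are $\sum_{n\ge1}\frac n{n+1}|a_n|^2$ and $\sum_{n\ge1}|a_n|^2$.

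**Theorem 1** ([PPR, Theorem 1]). *Let $0<p\le2$ and let $g$ be analytic in $\mathbb D$. The following are equivalent:*

*(i) $T_g:\mathcal D^p_{p-1}\to H^p$ is bounded;*

*(ii) $T_g:H^p\to H^p$ is bounded;*

*(iii) $g\in\mathrm{BMOA}$.*

*Moreover, both operator norms are comparable to $\|\mu_g\|_C^{1/2}$.*

### Earlier proofs

The equivalence of (ii) and (iii) is due to Pommerenke [Po] for $p=2$, to Aleman and Siskakis [AS] for $p\ge1$, and to Aleman and Cima [AC] for all $p>0$.

The paper [PPR] quotes this equivalence and proves (i)$\Rightarrow$(iii). Its proof uses a preliminary Bloch estimate, the area-function characterization of $H^p$, duality, and a Hörmander-type maximal theorem. The argument is run on the dilations $g_r(z)=g(rz)$, which requires a further three-case estimate for $T_{g_r}$.

One can also deduce (i)$\Rightarrow$(iii) from [AC, Theorem 3]. For $t<p/2$, that theorem bounds the Möbius-invariant $L^t$ oscillation of $g$ by the action of $T_g$ on kernel functions. The John–Nirenberg theorem for small exponents then gives $g\in\mathrm{BMOA}$.

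The simplest earlier argument I know is Pau's [Pa, Section 3]. It is written for (ii)$\Leftrightarrow$(iii), and its necessity half adapts to (i). For $p<2$ it runs as follows.

- Sufficiency uses Calderón's area theorem, the nontangential maximal theorem, Hölder's inequality and Carleson's theorem.
- Necessity uses the Hardy–Stein identity, Hölder's inequality and Carleson's theorem, under the a priori assumption $g\in\mathrm{BMOA}$. This assumption is removed by the dilation estimate $\|T_{g_r}\|\lesssim\|T_g\|$, which needs its own proof. For operators on $H^p$, one is given in [ACFPP].

### What is new

The theorem is known. The contribution is a simpler proof of each direction.

1. **Sufficiency.** We apply Green's formula to the *pair* $F=(f,T_gf)$. The singular factor $|T_gf|^{p-2}$ in the Hardy–Stein identity then becomes $|F|^{p-2}$, which is at most $|f|^{p-2}$. This replaces the area theorem and the maximal-function and Hölder estimates that go with it.

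2. **Necessity.** We keep Pau's idea of applying both Hardy–Stein and Carleson's theorem to $h=T_gf$ and absorbing a term. But we truncate the *measure* $\mu_g$ and leave the symbol alone. The operator never changes, so no dilation estimate is needed. Hölder's inequality is replaced by $1\le|h|^p+|h|^{p-2}$.

Section 4 adds a short proof of the companion result for $p>2$, [PPR, Theorem 2].

## 2. Tools

We use two classical facts. Neither concerns $T_g$, and both are also used in [PPR].

**Carleson's embedding theorem** ([Ca]; [Du, Theorem 9.3]). *For $0<p<\infty$ there is a constant $K>0$ such that, for every positive Borel measure $\nu$ on $\mathbb D$ and every $f\in H^p$,*
$$\int_{\mathbb D}|f|^p\,d\nu\le K\,\|\nu\|_C\,\|f\|_p^p. \tag{1}$$

**The Littlewood–Paley–Flett inequality** ([LP], [Fl]). *For $0<p\le2$ and $f\in\mathcal D^p_{p-1}$,*
$$\|f\|_p\lesssim\|f\|_{\mathcal D}. \tag{2}$$

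Inequality (2) is needed only for (ii)$\Rightarrow$(i). For completeness, the appendix derives it from the lemma below.

### Green's formula

For analytic $F:\mathbb D\to\mathbb C^n$, put
$$E(F)=\int_{\mathbb D}|F|^{p-2}|F'|^2\,d\lambda,$$
with $E(0)=0$. If $F\not\equiv0$, its zeros are isolated and can be ignored. The next lemma is the vector form of the Hardy–Stein identity, with the usual proof.

**Lemma.** *For $0<p<\infty$, the quantity $\|F\|_p^p-|F(0)|^p$ lies between $\frac{p^2}4E(F)$ and $\frac p2E(F)$, infinite values being allowed. In particular, for $0<p\le2$,*
$$\frac{p^2}4E(F)\le\|F\|_p^p\le|F(0)|^p+E(F). \tag{3}$$

*Proof.* Let $s=p/2$ and $W=\varepsilon+|F|^2$, where $\varepsilon>0$. Then
$$\partial\bar\partial\,W^s=sW^{s-1}\left(|F'|^2+(s-1)\frac{|\langle F',F\rangle|^2}{W}\right).$$
Since $0\le|\langle F',F\rangle|^2\le W|F'|^2$, this lies between $s^2W^{s-1}|F'|^2$ and $sW^{s-1}|F'|^2$. Insert these bounds in Green's formula
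$$\frac1{2\pi}\int_0^{2\pi}W^s(re^{it})\,dt-W^s(0)=\int_{|z|<r}\big(\partial\bar\partial\,W^s\big)\log\frac{r^2}{|z|^2}\,dA .$$
Let $\varepsilon\to0$ and then $r\to1$, using monotone convergence. $\square$

### Test functions

We use the usual test functions, for any $0<p<\infty$. For an arc $I$ with midpoint $\xi$ and length $\delta=|I|$, let
$$f_I(z)=\left(\frac{6\delta}{w}\right)^{2/p},\qquad w=1+\delta-\bar\xi z .$$
This is analytic because $\operatorname{Re}w>0$. It satisfies
$$|f_I|\ge1\ \text{ on }S(I),\qquad \|f_I\|_p^p+\|f_I\|_{\mathcal D}^p\lesssim|I|. \tag{4}$$

Indeed, $|w|\le(2+\pi)\delta$ on $S(I)$. On the circle $|z|=1-t$ we have $|w|\ge\delta+t$, and the mean of $|w|^{-2}$ is $((1+\delta)^2-|z|^2)^{-1}\le(\delta+t)^{-1}$. Hence $|f_I(0)|^p\le\|f_I\|_p^p\le36\delta$. Since $|f_I'|^p\asymp\delta^2|w|^{-2-p}$, we also get
$$\int_{\mathbb D}|f_I'|^p(1-|z|^2)^{p-1}\,dA\lesssim\delta^2\int_0^\infty\frac{t^{p-1}\,dt}{(\delta+t)^{p+1}}=\frac\delta p .$$

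## 3. Proof of Theorem 1

We may assume that $g$ is not constant.

**(iii)$\Rightarrow$(ii).** Let $f\in H^p$ with $f\not\equiv0$, and put $F=(f,T_gf)$. Since $|F|\ge|f|$ and $p\le2$,
$$|F|^{p-2}|F'|^2\le|f|^{p-2}\big(|f'|^2+|fg'|^2\big)=|f|^{p-2}|f'|^2+|f|^p|g'|^2 .$$
Also $|F(0)|=|f(0)|$. So (3) and (1) give
$$\|T_gf\|_p^p\le\|F\|_p^p\le|f(0)|^p+E(f)+\int_{\mathbb D}|f|^p\,d\mu_g\le\Big(1+\frac4{p^2}+K\|\mu_g\|_C\Big)\|f\|_p^p .$$
Applying this to $g/\|\mu_g\|_C^{1/2}$ gives $\|T_g\|_{H^p\to H^p}\lesssim\|\mu_g\|_C^{1/2}$.

**(ii)$\Rightarrow$(i).** By (2), $\|T_g\|_{\mathcal D^p_{p-1}\to H^p}\lesssim\|T_g\|_{H^p\to H^p}$.

**(i)$\Rightarrow$(iii).** Divide $g$ by $c\,\|T_g\|_{\mathcal D^p_{p-1}\to H^p}$, where $c$ is large and depends only on $p$. By (4), we may then assume that
$$\|T_gf_I\|_p^p\le\frac{|I|}{2K}\qquad\text{for every arc }I. \tag{5}$$

Fix $0<r<1$ and let $\nu$ be the restriction of $\mu_g$ to $\{|z|<r\}$. This finite measure vanishes on $S(I)$ when $|I|\le1-r$, so $\|\nu\|_C<\infty$.

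Fix an arc $I$ and let $h=T_gf_I$. Considering separately the cases $|h|\ge1$ and $|h|<1$, we see that
$$1\le|h|^p+|h|^{p-2}.$$
On $S(I)$ we have $|g'|\le|f_Ig'|=|h'|$, and hence $d\nu\le|h'|^2\,d\lambda$ there. Integrate the last display over $S(I)$ against $\nu$, and use (1), (3) and (5):
$$\nu(S(I))\le\int_{\mathbb D}|h|^p\,d\nu+E(h)\le\Big(K\|\nu\|_C+\frac4{p^2}\Big)\|h\|_p^p\le\Big(\frac12\|\nu\|_C+\frac2{p^2K}\Big)|I| .$$
Divide by $|I|$ and take the supremum over $I$. Since $\|\nu\|_C$ is finite, it follows that $\|\nu\|_C\le4/(p^2K)$.

Letting $r\to1$ gives the same bound for $\|\mu_g\|_C$, by monotone convergence. For the original symbol this says $\|\mu_g\|_C^{1/2}\lesssim\|T_g\|_{\mathcal D^p_{p-1}\to H^p}$. $\blacksquare$

## 4. The range $p>2$

This section is not needed for Theorem 1. Part (a) below is a second use of the pair $(f,T_gf)$. Part (b) uses positivity of Taylor coefficients in place of the integral-means and distribution estimates for lacunary series used in [PPR].

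**Theorem 2** ([PPR, Theorem 2]). *Let $2<p<\infty$.*

*(a) If $T_g:\mathcal D^p_{p-1}\to H^p$ is bounded, then $g\in\mathrm{BMOA}$.*

*(b) There are $g$ in the disc algebra and $f\in\mathcal D^p_{p-1}$ such that $T_gf\notin H^p$.*

*Proof.* (a) Normalize $g$ so that the operator norm is at most $1$, and let $F=(f_I,T_gf_I)$. On $S(I)$ we have $|F|\ge1$ and $|F'|\ge|g'|$. Since $p>2$, the lemma and (4) give
$$\mu_g(S(I))\le E(F)\le\frac2p\|F\|_p^p\lesssim\|f_I\|_p^p+\|T_gf_I\|_p^p\lesssim|I| .$$

(b) Let $f(z)=\sum_{k\ge1}k^{-1/2}z^{2^k}$ and $w_k(r)=2^{k-1}r^{2^k-1}(1-r)$. Since $2^{k-1}r^{2^k-1}\le\sum_{2^{k-1}\le m<2^k}r^m$, we have $\sum_kw_k(r)\le1$. For $|z|=r$, Jensen's inequality gives
$$(1-r)^p|f'(z)|^p\le\Big(2\sum_kw_k(r)k^{-1/2}\Big)^p\le2^p\sum_kw_k(r)k^{-p/2}.$$
As $\int_0^1w_k(r)(1-r)^{-1}dr=\frac12$, we get $\|f\|_{\mathcal D}^p\lesssim\sum_kk^{-p/2}<\infty$.

Choose integers $N_1<N_2<\cdots$ with $\sum_{k\le N_j}1/k\ge j^6$. Put $n_j=2^{N_j}$ and $g(z)=\sum_{j\ge1}j^{-2}z^{n_j}$, which lies in the disc algebra. All coefficients of $f$ and $g$ are nonnegative. So for $k\le N_j$, the coefficient of $z^{n_j+2^k}$ in $T_gf$ is at least
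$$\frac{1}{j^2\sqrt k}\cdot\frac{n_j}{n_j+2^k}\ge\frac1{2j^2\sqrt k}.$$
Hence $\|T_gf\|_p^2\ge\|T_gf\|_2^2\ge j^2/4$ for every $j$. $\square$

## Appendix. Proof of the classical inequality (2)

We use the localization method of Luecking [Lu]. Let $0<p\le2$.

First, $E(\varphi)\lesssim\sup_{\mathbb D}|\varphi'|^p$ for every analytic function $\varphi$ on $\mathbb D$. By homogeneity we may assume $\sup|\varphi'|=1$. If $|\varphi(0)|\ge2$, then $|\varphi|\ge1$, so $E(\varphi)\le\lambda(\mathbb D)=1$. Otherwise $|\varphi|\le3$, and (3) bounds $E(\varphi)$.

Apply this to $\varphi(\zeta)=f(a+s\zeta)$, where $a\in\mathbb D$ and $s=(1-|a|)/4$. By subharmonicity of $|f'|^p$,
$$\int_{|z-a|<s}|f|^{p-2}|f'|^2\log\frac{s^2}{|z-a|^2}\,dA\lesssim s^{p-2}\int_{|z-a|<2s}|f'|^p\,dA. \tag{6}$$
Restrict the left side to $|z-a|<s/2$, where the logarithm exceeds $1$, and integrate against $dA(a)/s$. For fixed $z$, each of the conditions $|z-a|<s/2$ and $|z-a|<2s$ defines a set of points $a$ of area $\asymp(1-|z|)^2$, on which $s\asymp1-|z|$. Fubini's theorem therefore gives
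$$\int_{\mathbb D}|f|^{p-2}|f'|^2(1-|z|)\,dA\lesssim\|f\|_{\mathcal D}^p .$$
This controls the part of $E(f)$ over $|z|\ge\frac18$, and (6) with $a=0$ controls the rest. Thus $E(f)\lesssim\|f\|_{\mathcal D}^p$, and (2) follows from (3). $\square$

## References

[AC] A. Aleman and J. A. Cima, *An integral operator on $H^p$ and Hardy's inequality*, J. Anal. Math. 85 (2001), 157–176.

[ACFPP] A. Aleman, C. Cascante, J. Fàbrega, D. Pascuas and J. Á. Peláez, *Composition of analytic paraproducts*, arXiv:2111.08540.

[AS] A. Aleman and A. G. Siskakis, *An integral operator on $H^p$*, Complex Variables Theory Appl. 28 (1995), 149–158.

[Ca] L. Carleson, *Interpolations by bounded analytic functions and the corona problem*, Ann. of Math. 76 (1962), 547–559.

[Du] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[Fl] T. M. Flett, *The dual of an inequality of Hardy and Littlewood and some related inequalities*, J. Math. Anal. Appl. 38 (1972), 746–765.

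[LP] J. E. Littlewood and R. E. A. C. Paley, *Theorems on Fourier series and power series. II*, Proc. London Math. Soc. 42 (1936), 52–89.

[Lu] D. H. Luecking, *A new proof of an inequality of Littlewood and Paley*, Proc. Amer. Math. Soc. 103 (1988), 887–893.

[Pa] J. Pau, *Integration operators between Hardy spaces on the unit ball of $\mathbb C^n$*, J. Funct. Anal. 270 (2016), 134–176; arXiv:1312.0727.

[Po] Ch. Pommerenke, *Schlichte Funktionen und analytische Funktionen von beschränkter mittlerer Oszillation*, Comment. Math. Helv. 52 (1977), 591–602.

[PPR] J. Á. Peláez, F. Pérez-González and J. Rättyä, *Operator theoretic differences between Hardy and Dirichlet-type spaces*, arXiv:1302.2422 (2013).
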